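\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}{\bf NON-COPLANAR TREE AMPLITUDES IN HIGGS-YANG-MILLS\\
AS VOLUMES OF POLYTOPES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that the maximally helicity violating amplitudes of any number of
massive vector bosons extend from coplanar to generic momenta as volumes of
explicit convex polytopes, for any compact gauge group. Selivanov's coplanar
formula is the volume of a simplex, and with one adjoint Higgs field it is the
only case without multi-particle poles. For the one-minus amplitudes the volume
formula also holds with an arbitrary Higgs potential and with fundamental
Higgs fields.
\end{abstract}

\vspace*{1cm}

Few infinite families of tree amplitudes are known in a form which makes no
reference to diagrams, and fewer still when the particles are massive. The
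prototype is the maximally helicity violating (MHV) family of Yang-Mills (YM)
theory \cite{PT}, \cite{BG}. Selivanov \cite{S} observed that it also describes
$n$ massive vector bosons of the Higgs-Yang-Mills (HYM) system with one adjoint
Higgs field and no potential (the BPS limit). Two bosons are in so-called
anti-BPS states and the others in BPS states. All momenta must be orthogonal to
a fixed spatial axis, which leaves only $2n-6$ of the $3n-10$ kinematical
invariants.

For generic momenta, product formulae were later found for two massive bosons
and any number of gluons \cite{CEKS}, \cite{BM}. With many massive legs one has
expansions in MHV-like diagrams \cite{CEKS}, \cite{K} and sums over solutions
of scattering equations \cite{C6}. Meanwhile, massless gauge amplitudes
\cite{H}, \cite{AT} and cubic scalar amplitudes \cite{ABHY} have been described
as volumes, or canonical forms \cite{ABL}, of geometric objects. A link between
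the gauge and the scalar forms in massless 4D kinematics was found in
\cite{DFLM}, and \cite{HYZZ} asked for subspaces of kinematic space whose
Jacobians are YM numerators. In the broken phase, such geometries have been
built for four-point loop integrands \cite{AFHST}, \cite{CHLM}. We know of none
for tree amplitudes with arbitrarily many massive vector bosons.

The aim of this letter is to remove the coplanarity restriction of \cite{S} by
constructing such a geometry. Let $X_{ij}$ be the inverse propagators, masses
included, of a color-ordered amplitude $A$. The main result is
\begin{equation}
\label{main}
A=(n-3)!\;{\rm Vol}\;{\rm conv}\,\{\,d\log X_{ij}\,\},
\end{equation}
where ``conv'' is the convex hull and $d$ is the variation under shifts of the
momenta along the polarization vectors. Eq.(\ref{main}) holds literally in a
real region described below, and by rational continuation for physical momenta.
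It covers a family of MHV amplitudes which reduces to that of \cite{S} for
coplanar momenta. It also covers the one-minus amplitudes, and these even away
from the BPS limit. In addition we determine exactly which poles are present,
and thereby prove a converse to \cite{S}. Our polytopes are dual to versions of
the associahedron which Rote, Santos and Streinu \cite{RSS} found in rigidity
theory. What is new is that HYM kinematics produces them, that their convexity
is automatic, and that the volumes are the amplitudes.

Following \cite{S}, we obtain HYM by dimensional reduction. Take YM in $4+r$
dimensions with metric $(+,-,\ldots,-)$ and with fields independent of the last
$r\geq1$ coordinates. The extra components of the potential are $r$ adjoint
Higgs fields, and $r=1$ is the model of \cite{S}. We take the group $U(N)$. Any
compact group is covered as a subgroup, since the field equations close on a
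subalgebra. Let the Higgs vevs be diagonal, with eigenvalues
$\phi_\rho\in{\mathbb R}^r$. On a plane wave with momentum $p$, whose color
matrix $J$ has a single entry in position $(\rho,\sigma)$, the vacuum covariant
derivative $\nabla_M$ acts as $iK_M$, where $K=(p,\phi_\rho-\phi_\sigma)$. The
mass shell is $K^2=0$.

Up to a constant, the full amplitude is the sum of
${\rm tr}(J_1\ldots J_n)A(1,\ldots,n)$ over non-cyclic permutations. We study
$A$, for $n\geq4$, as a rational function of the momenta $K_a$ and the
polarizations $\epsilon_a$. Put
\begin{equation}
K_a=x_{a+1}-x_a,\qquad x_{ij}=x_j-x_i,\qquad X_{ij}=x_{ij}^2 .
\end{equation}
The legs are then the sides of an $n$-gon, the propagators are its diagonals,
and the planar cubic diagrams are its triangulations $T$.

Suppose that $\epsilon_n$ is arbitrary and that
\begin{equation}
\label{null}
\epsilon_a\cdot\epsilon_b=0,\qquad a,b=1,\ldots,n-1 .
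\end{equation}
Let the fluctuation $W_M$ of the potential lie in the span of these $n-1$
vectors and obey $\nabla\cdot W=0$. Every term of the YM equations in which two
$W$'s are contracted vanishes, and there remains
\begin{equation}
\label{eom}
\nabla^2W_L+2[W^M,\nabla_MW_L]=0 .
\end{equation}
In the solution generated by the plane waves $1,\ldots,n-1$, denote the
coefficient of $J_i\ldots J_{j-1}$ by $-\frac{\rm i}{2}B_{ij}$, omitting the
exponential. Then $B_{a,a+1}=\epsilon_a$ and
\begin{equation}
\label{rec}
X_{ij}B_{ij}=\sum_{i<k<j}\left[(B_{ik}\cdot x_{kj})B_{kj}
-(B_{kj}\cdot x_{ik})B_{ik}\right].
\end{equation}
By induction $x_{ij}\cdot B_{ij}=0$, so the gauge condition is preserved. The
amplitude is $X_{1n}\,\epsilon_n\cdot B_{1n}$ at $X_{1n}=0$, that is,
\begin{equation}
\label{feyn}
A=\sum_T\frac{N_T}{\prod_{ij\in T}X_{ij}},\qquad N_T=\epsilon_n\cdot b_T .
\end{equation}
Here $b=\epsilon_a$ for a single leg. If the triangle $ikj$ splits a
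triangulation of the polygon $i,\ldots,j$ into two parts with vectors $b'$ and
$b''$, then $b_T=(b'\cdot x_{kj})b''-(b''\cdot x_{ik})b'$. So far this is the
recursion of \cite{BG}, in the cubic form familiar from self-dual YM
\cite{Ba}, \cite{MO} and from \cite{CM}.

The first observation is that the numerators $N_T$ are Jacobians. Make the shift
\begin{equation}
K_a(t)=K_a+t_a\epsilon_a,\qquad a<n,
\end{equation}
and let $K_n$ take the recoil. (Shifts along polarizations are used for
recursion relations in \cite{ALT}. Here the masses, being components of $K_a$,
may vary with $t$.) By Eq.(\ref{null}), the legs $a<n$ stay on shell, the $b_T$
do not change, and the $X_{ij}$ are affine functions of $t$. For a
triangulation $T$ of the polygon $i,\ldots,j$, let $\omega_T$ be the wedge
product of the forms $\frac12dX$ over its diagonals and its base $ij$. For a
single leg put $\omega=1$. Then
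\begin{equation}
\label{jac}
\omega_T\wedge dx_{ij}=\pm\,b_T\;dt_i\wedge\ldots\wedge dt_{j-1}.
\end{equation}
This is clear for a single leg. In general
$\omega_T=\pm\omega'\wedge\omega''\wedge\frac12dX_{ij}$, and
\[
\tfrac12dX_{ij}=\tfrac12dX_{ik}+\tfrac12dX_{kj}
+x_{kj}\cdot dx_{ik}+x_{ik}\cdot dx_{kj}.
\]
The first two terms are killed by $\omega'\wedge\omega''$. The product of
$\omega'$ with two components of $dx_{ik}$ vanishes, since its degree exceeds
the number of variables in it. The same holds for $\omega''$ and $dx_{kj}$.
Hence
\[
\omega_T\wedge dx_{ij}=\pm\,\omega'\wedge\omega''\wedge
\left[(x_{kj}\cdot dx_{ik})\wedge dx_{kj}
-dx_{ik}\wedge(x_{ik}\cdot dx_{kj})\right],
\]
and Eq.(\ref{jac}) follows by induction.

The last leg stays on shell and transverse on the affine space $E$ given by
$X_{1n}=\epsilon_n\cdot x_{1n}=0$. If some $N_T\neq0$, then $E$ has dimension
$n-3$ and carries the volume form
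\begin{equation}
d\mu=2^{n-2}\,\delta(X_{1n})\,\delta(\epsilon_n\cdot x_{1n})\,d^{n-1}t .
\end{equation}
Contracting Eq.(\ref{jac}) with $\epsilon_n$, we find on $E$
\begin{equation}
\label{form}
\bigwedge_{ij\in T}dX_{ij}=\pm N_T\,d\mu,\qquad
A\,d\mu=\sum_T\pm\bigwedge_{ij\in T}d\log X_{ij}.
\end{equation}
Since $E$ does not depend on the color ordering, this answers the question of
\cite{HYZZ} for polarizations obeying Eq.(\ref{null}). In Eq.(\ref{main}) the
differentials are taken on $E$, and the volume is the one dual to $d\mu$.

From now on let $\epsilon_1,\ldots,\epsilon_{n-1}$ lie in a null two-plane
$\Pi$ with basis $e_1,e_2$. For $r=1$ this is no further restriction, since
there are no larger null subspaces in five dimensions. Use coordinates
$x=(u,v,h)$ in which $\Pi$ is the $v$-plane and
\begin{equation}
u=(e_1\cdot x,\;e_2\cdot x),\qquad x^2=2u\cdot v-h^2 .
\end{equation}
The ``height'' $h$ has $r$ components. Define
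\begin{equation}
\hat x=(e_1\cdot x)e_2-(e_2\cdot x)e_1,\qquad
[ijk]=\det(u_j-u_i,\,u_k-u_i),
\end{equation}
so that $\hat x_{ij}\cdot x_{jk}=[ijk]$. We consider two families of amplitudes.

In the {\em one-minus family}, $\epsilon_a=\hat K_a$ for all $a<n$. If $\Pi$
lies in the physical 4D space, these are the positive helicity states with a
common reference spinor, as in \cite{CEKS}. The heights $h_i$ are then the Higgs
eigenvalues.

In the {\em MHV family}, one leg $s<n$ has an arbitrary null polarization, and
\begin{equation}
\label{mhv}
e_1=K_s,\qquad e_2=\epsilon_s,\qquad
\epsilon_a=\hat K_a\quad(a\neq s,n),
\end{equation}
with $K_s$ taken at $t=0$. Now $u_s=u_{s+1}$, and we replace the vanishing
brackets, together with their cyclic permutations, by
\begin{equation}
[s,s+1,k]:=g_k,\qquad g_k=\epsilon_s\cdot x_{sk}.
\end{equation}
To interpret this family, let $r=1$. A null polarization of a massive boson
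describes a state of spin $1$ along some axis. Go to the rest frame of the
boson $s$ and take its spin axis as the third axis. Then $h=x^3$, so that
$h_{a+1}-h_a=p_a^3$ is precisely the momentum component which is set to zero in
\cite{S}. If all $p^3_a$ vanish, everything lies in the 4D space $x^3=0$. There
the $\hat K_a$ have helicity opposite to that of $\epsilon_s$, and so they are
the BPS states when $s$ is anti-BPS. Thus Eq.(\ref{mhv}) continues the
amplitudes of \cite{S} to arbitrary $p^3_a$.

In both families $b_T$ is $\hat x_{ij}$ times the product of the brackets of
the triangles of $T$. Indeed, $b'=\hat x_{ik}$ and $b''=\hat x_{kj}$ combine to
$[ikj]\hat x_{ij}$, and the result is the same if one of the two is
$\epsilon_s$. Therefore, with $c=\epsilon_n\cdot\hat x_{1n}$,
\begin{equation}
\label{V}
A=c\,V,\qquad V=\sum_TV_T,\qquad
V_T=\frac{\prod_{ijk\in T}[ijk]}{\prod_{ij\in T}X_{ij}} .
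\end{equation}
We assume that $c$ and all the brackets are nonzero. By Eq.(\ref{form}), the
$X_{ij}$ with $ij\in T$ are then coordinates on $E$, for every $T$. Let $t_T$
be the point where they all vanish.

The geometry rests on one linear relation for each quadrilateral $i,j,k,l$,
listed in cyclic order. Suppose first that it does not contain both $s$ and
$s+1$. Put $\alpha_i=[jkl]$, $\alpha_j=[ikl]$, $\alpha_k=[ijl]$,
$\alpha_l=[ijk]$. The numbers $\beta=(\alpha_i,-\alpha_j,\alpha_k,-\alpha_l)$
obey $\sum\beta_a=0$ and $\sum\beta_au_a=0$. (The products $\beta_a\beta_b$ form
the self-stress used in \cite{RSS}.) Hence
$\sum_{a<b}\beta_a\beta_bX_{ab}=-(\sum\beta_ax_a)^2=(\sum\beta_ah_a)^2$, or
\begin{gather}
\alpha_i\alpha_kX_{ik}+\alpha_j\alpha_lX_{jl}=
\alpha_i\alpha_jX_{ij}+\alpha_j\alpha_kX_{jk}+\alpha_k\alpha_lX_{kl}
+\alpha_l\alpha_iX_{li}+C_{ijkl},\nonumber\\
C_{ijkl}=(\alpha_ih_i-\alpha_jh_j+\alpha_kh_k-\alpha_lh_l)^2 .
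\label{q1}
\end{gather}
For a quadrilateral $s,s+1,k,l$, use
$X_{sk}-X_{s+1,k}=2e_1\cdot x_{sk}+2t_sg_k$ and the same equation for $l$.
Eliminating $t_s$ gives
\begin{gather}
g_lX_{sk}+g_kX_{s+1,l}=g_lX_{s+1,k}+g_kX_{ls}+C_{s,s+1,k,l},\nonumber\\
C_{s,s+1,k,l}=2[skl].
\label{q2}
\end{gather}
All the coefficients and all the $C$'s are constant on $E$, and the heights
enter only through the $C$'s.

Call the data {\em positive} if the coordinates $u,v,h$ of all the vectors are
real, $c>0$, and $[ijk]>0$ for $i<j<k$. The signature is then $(2,2+r)$, and the
$u_i$ are the vertices of a convex polygon. In the MHV family two of them
coincide at its lowest point. No inequality is imposed on the heights. We claim
that for positive data the region
\begin{equation}
P=\{\,t\in E:\ X_{ij}\geq0\ \mbox{for all diagonals}\ ij\,\}
\end{equation}
is the convex hull of the points $t_T$, and that Eq.(\ref{main}) holds wherever
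all $X_{ij}>0$. The proof has three steps.

First, every $t_T$ lies in $P$. Let $ik$ be a diagonal not in $T$, and choose
$jl\in T$ crossing it. A diagonal of $T$ which crosses a side of the
quadrilateral $ijkl$ cannot cross $jl$, so it crosses $ik$. Each side therefore
has fewer crossings with $T$ than $ik$ has, and by induction on the number of
crossings its $X$ is non-negative at $t_T$. In Eqs.(\ref{q1}), (\ref{q2}) all
the coefficients are positive and $C\geq0$. Since $X_{jl}(t_T)=0$, we get
$X_{ik}(t_T)\geq0$, with strict inequality if $C_{ijkl}>0$. The same induction
expresses every $dX_{ik}$ through the differentials belonging to $T$, with
coefficients independent of the heights.

Second, the cones $\Gamma_T$ generated by $\{dX_{ij}:ij\in T\}$ tile the
cotangent space of $E$. By the last remark we may check this for generic
heights, when all $C>0$. Then exactly the $n-3$ inequalities of $T$ are
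saturated at $t_T$, so $t_T$ is a simple vertex of $P$. The edge obtained by
relaxing one of them ends at $t_{T'}$, where $T'$ is $T$ with that diagonal
flipped. The edge graph of a pointed polyhedron is connected, so there are no
other vertices and no unbounded edges. Thus for generic heights $P$ is an
associahedron, and the $\Gamma_T$ are its normal cones, which tile. For
arbitrary heights, a covector in $\Gamma_T$ is still minimized on $P$ at $t_T$.
Hence $P$ is the convex hull of these points.

Third, fix $t$ with all $X_{ij}(t)>0$. The inequalities for $t'\in P$ read
$(dX_{ij}/X_{ij}(t))(t-t')\leq1$. The convex hull in Eq.(\ref{main}) is
therefore the dual polytope $\{\xi:S(\xi)\leq1\}$, where
$S(\xi)=\max_{t'\in P}\xi(t-t')$. For $\xi=\sum\xi_{ij}dX_{ij}\in\Gamma_T$,
\begin{equation}
\label{supp}
S(\xi)=\xi(t-t_T)=\sum_{ij\in T}\xi_{ij}X_{ij}(t).
\end{equation}
So the dual polytope meets $\Gamma_T$ in a simplex, whose volume is
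$cV_T/(n-3)!$ by Eq.(\ref{form}). Summing over $T$ proves Eq.(\ref{main}). In
the language of \cite{ABL}, $A\,d\mu$ is the canonical form of $P$.

Points with all $X_{ij}>0$ do exist. The centroid of the $t_T$ is one, unless
some $X_{ik}$ vanishes at every $t_T$. By the first step this requires
$C_{ijkl}=0$ for all $jl$ crossing $ik$, which forces $h_a$ to be an affine
function of $u_a$. Moreover, the $u_a$ and $h_a$ are free variables, apart from
their coincidence at $s$ and $s+1$, and the mass shell conditions are linear in
the $v_a$. Eq.(\ref{main}) thus holds on a real open set of independent
variables, and it determines the rational function $A$ for physical momenta.

Let us see how the result of \cite{S} comes out. Take the MHV family with $h=0$.
(An affine $h$ gives the same $C$'s.) For $a\neq s$ the mass shell condition
says that the $v$-part of $K_a$ is $z_a\hat K_a$ for some number $z_a$. Put
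$\theta_a=z_{a-1}-z_a$ for the $n-2$ vertices $a\neq s,s+1$. Summing by parts in
$X_{ij}=2\sum z_a\hat K_a\cdot x_{ij}$, and in the $e_1$-component of momentum
conservation, we get
\begin{equation}
\label{theta}
X_{ij}=2\sum_{i<a<j}[iaj]\,\theta_a,\qquad \sum_ag_a\theta_a=1 ,
\end{equation}
where the first sum runs along the arc from $i$ to $j$ which avoids the side
$s$. In particular $X_{a-1,a+1}$ is a positive multiple of $\theta_a$. So $P$ is
the simplex $\theta_a\geq0$.

Number the vertices, for the moment, so that $s+1$ is the first. The canonical
form of the simplex is
$d\theta_2\ldots d\theta_{n-2}/(g_{n-1}\prod_a\theta_a)$. For the triangulation
by the diagonals $1j$ the Jacobian in Eq.(\ref{theta}) is triangular, and
Eq.(\ref{form}) gives
$c\,d\mu=2^{n-3}d\theta_2\ldots d\theta_{n-2}/g_{n-1}$. Hence, in the original
numbering,
\begin{equation}
A=\frac{2^{3-n}c}{\prod_a\theta_a}=(-2)^{3-n}c\;
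\frac{\langle sn\rangle^4}{\langle12\rangle\langle23\rangle\ldots\langle n1\rangle}.
\end{equation}
Here $\langle ab\rangle=\det(\lambda_a,\lambda_b)$, and $\lambda_a=(1,z_a)$,
$\lambda_s=(0,1)$ are the spinors of the momenta in the 4D space $h=0$. For
$SU(2)$, the sum over the orderings in which $W^+$ and $W^-$ alternate is the
formula of \cite{S}, up to normalization. When the momenta leave the plane, the
hyperplanes $X_{ij}=0$ move by amounts quadratic in the $p_a^3$ and truncate
the simplex to an associahedron.

One can say exactly which poles appear in this way. The argument does not need
positivity and holds for complex data, in particular for physical ones. Call a
polygon {\em flat} if it has at least four vertices and all its $C$'s vanish. A
polygon containing the side $s$ is never flat. Then $V$ vanishes identically on
$E$ if and only if the polygon is flat. For $n\geq5$, it has a pole at
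$X_{ij}=0$ if and only if neither of the two parts cut off by $ij$ is flat.

For $n=4$, Eqs.(\ref{q1}) and (\ref{q2}) give, respectively,
\begin{equation}
V=\frac{C_{1234}}{X_{13}X_{24}},\qquad
V=\frac{2[skl]^2}{X_{sk}X_{s+1,l}},
\end{equation}
which proves the first statement. For $n\geq5$ the hyperplanes $X_{ij}=0$ are
distinct. Indeed, two non-crossing diagonals belong to one coordinate system.
For two crossing ones, take a triangulation containing one of them and the
sides of their quadrilateral. Then Eq.(\ref{q1}) involves a further coordinate,
and Eq.(\ref{q2}) has a nonzero constant. The residue of Eq.(\ref{V}) at
$X_{ij}=0$ is therefore the product of the functions $V$ of the two parts, and
these depend on independent variables. So the second statement follows from the
first one for smaller polygons.

To complete the induction, suppose the polygon is not flat. Cut off a vertex
outside a quadrilateral with $C\neq0$. The corresponding residue is nonzero, so
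$V\neq0$. If the polygon is flat, every diagonal cuts off a flat part. Then $V$
has no poles and decays along generic rays, so $V=0$.

For $r=1$, a part not containing the side $s$ and having at least four vertices
is flat exactly when $h$ is an affine function of $u$ on it. Suppose that an MHV
amplitude with $n\geq6$ has no pole on $E$ with three or more legs on each side.
Then any three consecutive legs other than $s$ cut off a flat quadrilateral.
Neighboring quadrilaterals share three non-collinear vertices, so $h$ is affine
on the whole polygon. All the $K_a$, together with $\Pi$, then lie in one
non-degenerate hyperplane. This is the converse to \cite{S}: {\em up to a
complex 5D Lorentz transformation, the coplanar configurations are the only ones
in the MHV family without multi-particle poles.}

It is also stated in \cite{S} that the amplitudes of two bosons with zero spin
projection and any number of BPS bosons vanish. Their continuation off the plane
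is given by the one-minus function $V$. Let $\epsilon_q$ and $\epsilon_n$ be
orthogonal to $\Pi$, and let $\epsilon_a=\hat K_a$ for the other legs.
Eq.(\ref{rec}) remains valid, because $\epsilon_q^2$ never occurs in it. The
$h$-component of the current containing the leg $q$ is multiplied by the bracket
at each triangle. Hence $A=(\epsilon_q\cdot\epsilon_n)V$, and $V$ vanishes
identically precisely in the flat case.

This vanishing is hidden in Eq.(\ref{V}), but the polytope gives a formula which
displays it term by term. By Eq.(\ref{supp}), the gradient of $S$ on $\Gamma_T$
is $t-t_T$, and the integral of $e^{-S}$ over $\Gamma_T$ is $cV_T$. The gradient
of $e^{-S}$ integrates to zero, so $\sum_T(t-t_T)V_T=0$. In other words, the
ratios $V_T/V$ are barycentric coordinates on $P$ of the kind constructed in
\cite{W}. Applying $dX_{kl}$, for any diagonal $kl$, we obtain
\begin{equation}
\label{bary}
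V=\frac1{X_{kl}}\sum_{T\not\ni kl}X_{kl}(t_T)\,V_T .
\end{equation}

In the one-minus family the coefficients have a simple form. At $t_T$ the sides
of every triangle of $T$ are null, so the triangle spans a null plane. (Null
surfaces of this kind appear in massless kinematics in \cite{G}.) Interpolate
$v$ and $h$ linearly over the triangles. Let the segment from $u_k$ to $u_l$
have a fraction $\tau_\Delta$ of its length in the triangle $\Delta$, with
increments $\delta_\Delta v$ and $\delta_\Delta h$ there. The null condition
reads $2\tau_\Delta(u_l-u_k)\cdot\delta_\Delta v=(\delta_\Delta h)^2$. Summing
over the triangles crossed,
\begin{equation}
\label{var}
X_{kl}(t_T)=\sum_\Delta\frac{(\delta_\Delta h)^2}{\tau_\Delta}-(h_l-h_k)^2 .
\end{equation}
Eqs.(\ref{bary}), (\ref{var}) are rational identities, so they extend to physical
momenta. Each coefficient is quadratic in the heights. When these are the Higgs
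eigenvalues, the factor $m^2$ which suppresses the one-minus amplitude at high
energy is thus explicit in every term. For example, at $n=5$,
\[
V=\frac1{X_{25}}\left(\frac{[345]C_{1235}}{X_{13}X_{35}}
+\frac{[234]C_{1245}}{X_{14}X_{24}}
+\frac{[123][125]C_{1345}+[134][145]C_{1235}}{[135]X_{13}X_{14}}\right).
\]

Finally, the one-minus amplitudes need neither the BPS limit nor adjoint
breaking. Consider a 4D gauge theory with minimally coupled scalars $\chi$, an
arbitrary potential and a vacuum $\chi_0$. Let $W_\mu$ lie in a null plane of the
physical space, with $\partial\cdot W=0$. Then
$D^2\chi_0=(\partial\cdot W+W\cdot W)\chi_0=0$, so $\chi=\chi_0$ solves the
scalar equations exactly. The vector equation is Eq.(\ref{eom}) with $\nabla^2$
replaced by $\partial^2$ plus the squared mass matrix.

Take $U(N)$ with adjoint and fundamental scalars. Suppose that the adjoint vevs
are diagonal, and so is the matrix $\sum\chi_0\chi_0^\dagger$ of the fundamental
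ones. Then
\begin{equation}
m^2_{\rho\sigma}=(\phi_\rho-\phi_\sigma)^2+w_\rho+w_\sigma,\qquad w_\rho\geq0 ,
\end{equation}
where the $w_\rho$ are proportional to the entries of that matrix. Let $\rho_i$
be the color index at the vertex $i$ of the polygon, and let $f_1,\ldots,f_n$ be
auxiliary orthonormal vectors. The real heights
\begin{equation}
h_i=\left(\phi_{\rho_i},\ \sqrt{w_{\rho_i}}\,f_i\right)
\end{equation}
give $(h_i-h_j)^2=m^2_{\rho_i\rho_j}$ for all $i\neq j$. They reproduce all the
masses in Eq.(\ref{rec}), so Eqs.(\ref{main}), (\ref{bary}) and (\ref{var}) hold
unchanged. This includes $SU(2)$ broken by a triplet ($w=0$) or by a doublet
($\phi=0$, $w=m^2/2$), with any Higgs mass.

To summarize, the coplanar amplitudes of \cite{S} belong to a family defined for
generic momenta, any number of massive legs and any compact gauge group. Each
member is the volume of one convex polytope, and the Feynman diagrams are one
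way of cutting it into simplices. Convexity holds because the out-of-plane
momenta, or the Higgs vevs, enter Eq.(\ref{q1}) as a square. Two questions are
left open. For polarizations spanning a null space of dimension three or more,
which needs $r\geq2$, we have proved Eq.(\ref{form}) but not convexity. For
general polarizations we have no analogue of either statement.

\end{document}
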